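\documentclass[11pt]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{braket}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{The Query Complexity of Recognizing\\ a Shared Random Unitary by LOCC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two users each query a Haar random unitary of dimension $N$ and its inverse, and want to decide by local operations and classical communication (LOCC) whether their unitaries are identical or independent. We show that $\Theta(N^{1/3})$ queries are necessary and sufficient. With $t$ queries the two cases differ by at most $4\sqrt{t^3/N}$ in total variation distance, for adaptive queries, unlimited quantum memory and arbitrarily many messages. This answers a question of Ananth, Gulati and Lin. As a consequence, no fully black-box construction turns strong pseudorandom unitaries into key agreement or bit commitment with classical communication.
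\end{abstract}

\allowdisplaybreaks
\emergencystretch=3em
\section{Introduction}\label{sec:intro}

Two users who can evaluate the same random function obtain a common random bit with one query each. It is much less clear what they gain from applying the same random unitary. Let Alice have oracle access to a Haar random unitary $U$ of dimension $N$ and to $U^\dagger$, and let Bob have the same access to a Haar random unitary $V$. Either $V=U$, or $V$ is independent of $U$. If Alice could send a quantum state, a swap test on $U\ket1$ and $V\ket1$ would tell the two cases apart with constant advantage. Here the messages are classical. There may be arbitrarily many of them, each query may depend on the messages before it, and the users may hold quantum states throughout. We ask how many queries they need to notice that their unitary is shared. With fewer queries, the shared unitary is worth no more to them than private randomness.

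Three queries are enough to see why the inverse matters. For queries to $U$ alone, Ananth, Gulati and Lin showed that every outcome is at least $1-O(t^2/N)$ times as likely with identical unitaries as with independent ones, where $t$ is the number of queries, so that the two distributions are close \cite{AGL25}. Now let Alice measure $U\ket1$ and find $\ket1$. Let Bob prepare $V\ket1$, make a measurement and obtain the outcome with operator $\ket1\!\bra1-\frac3NI$, apply $V^\dagger$, and find $\ket1$. This joint outcome has probability $|U_{11}|^2(|V_{11}|^2-3/N)^2$. The $r$th moment of $y=N|U_{11}|^2$ tends to $r!$, so the ratio of the average probabilities in the two cases is
\begin{align*}
\frac{\E[y(y-3)^2]}{\E[y]\,\E[(y-3)^2]}\ \longrightarrow\ \frac35 .
\end{align*}
If Bob repeats Alice's experiment instead, the ratio tends to $2$. Thus no bound close to $1$ holds for every outcome, in either direction. The trace distance between the joint states does not help either, because of the swap test. Ananth, Gulati and Lin left adaptive queries with the inverse as an open problem \cite[Section~1.1]{AGL25}. We show that the answer is $\Theta(N^{1/3})$ queries.

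\subsection{Main result}\label{sec:intro-result}

For every LOCC scheme with $t$ queries, the distributions $P$ and $Q$ of its outcome for identical and for independent unitaries satisfy
\begin{align*}
\tfrac12\|P-Q\|_1\ \le\ 4\sqrt{t^3/N}
\end{align*}
(Theorem~\ref{thm:main}). The bound also allows controlled queries, queries to the conjugate and the transpose, and queries in superposition to any number of independent unitaries. It is tight up to a constant factor for $2\le t\le N^{1/3}/10$. Moreover, $3N^{1/3}$ plain queries to the unitary and its inverse decide the question with vanishing error. The inverse therefore helps, since $\Omega(\sqrt N)$ queries are needed without it \cite{AGL25}.

Two restricted cases with the inverse were treated in \cite{AGL25}. If all queries are made in parallel before any message, the distance is $O(t^2/N^{1/8})$. If there is a single message of $m$ bits, it is at most $\mathrm{poly}(m,t,\log N)/\sqrt N$. Theorem~\ref{thm:main} removes both restrictions and does not depend on the length of the messages. The problem for copies of a Haar random state was solved by Anshu, Landau and Liu \cite{ALL22}; see also \cite{Harrow24,AGL24}. Goldin and Zhandry treated a unitary that swaps a fixed state with a Haar random state \cite{GZ25}.

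\subsection{The idea of the converse}\label{sec:intro-idea}

Our setup resembles that of Sun for conference key agreement \cite{Sun26}, whose names for the two runs we borrow. Sun's method fixes the public communication, so that any number of rounds becomes a product of local operators. It then uses the Cauchy--Schwarz inequality to compare the \emph{actual run} of the scheme with a \emph{product run}, in which the resources of the users are independent. Here the actual run has $V=U$, and the product run has independent $U$ and $V$.

The comparison in \cite{Sun26} bounds the ratio of the two probabilities by one constant for all outcomes. By the example above, we need a bound that depends on the outcome and is small on average. The difference of the two probabilities is the covariance of a function of Alice and a function of Bob, and a standard heat semigroup formula expresses it through their gradients (Lemma~\ref{lem:cov}). We follow the product of the two gradients through the scheme. Messages do not increase it. A query increases it only slightly, because the registers of the users are in a product state once the messages and the unitaries are fixed; this takes one Cauchy--Schwarz step per query (Lemma~\ref{lem:query}). The increase is governed by the squared gradients, whose total is at most linear in the number of queries (Lemma~\ref{lem:budget}). So each of the $t$ queries contributes $O(\sqrt{t/N})$.

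Two of these steps also consider the scheme in which all of Bob's operators are replaced by their complex conjugates. This is a form of partial transposition, which was used for Haar random states in \cite{Harrow24,AGL24}.

\subsection{Key agreement and bit commitment}\label{sec:intro-crypto}

A keyed family of unitaries is \emph{pseudorandom} if a random member cannot be efficiently distinguished from a Haar random unitary \cite{JLS18}. It is \emph{strong} if this remains true with queries to the inverse \cite{MH25}. Black-box constructions of key agreement and bit commitment with classical communication were ruled out in \cite{AGL25} when the construction never calls the inverse, or makes all its calls in parallel at the start. A user who has a circuit for a unitary can, however, also run it backward. We rule out constructions with unrestricted calls (Corollary~\ref{cor:blackbox}).

For key agreement this is an analogue of the theorem of Impagliazzo and Rudich \cite{IR89}. One-way functions give strong pseudorandom unitaries \cite{MH25}, so a general attack on key agreement with quantum queries to a random \emph{function} would imply that part of the corollary. The published attacks in that model require perfect agreement \cite{LLLL26}, or restrict the queries or the number of messages \cite{KNVY26,CKT26,PKE26}. We use none of them.

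\section{Problem Statement and Main Result}\label{sec:model}

All Hilbert spaces are finite-dimensional, and a bar denotes complex conjugation in a fixed basis. The norm $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices.

\emph{Resources.} The resource is a finite family $U=(U_j)_j$ of independent Haar random unitaries, where $U_j$ has dimension $N_j\ge N\ge2$. A \emph{query} applies
\begin{align}
O(U)\ =\ 1\oplus\bigoplus_j\big(U_j\oplus U_j^\dagger\oplus\overline{U_j}\oplus U_j^{\mathsf T}\big) \label{eq:oracle}
\end{align}
to one register of a user, and the identity to its other registers. The first block provides controlled queries. A \emph{polynomial} in $U$ is a polynomial in the entries of all the $U_j$ and their conjugates.

\emph{Operations.} Alice queries $U$ and Bob queries a family $V$ of the same dimensions. They start in a fixed pure product state. A \emph{scheme} is a finite tree, and at each node that is not a leaf a specified user takes one of two kinds of step.
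\begin{itemize}
\item \emph{Message.} The user applies operators $\{E_x\}_x$ with $\sum_xE_x^\dagger E_x=I$ to its registers and announces the outcome $x$, which selects the next node. A local isometry is the case of one outcome.
\item \emph{Query.} The user applies \eqref{eq:oracle} for its own family.
\end{itemize}
The scheme \emph{has $t$ queries} if no path from the root contains more than $t$ queries.\footnote{Private coins, private measurement outcomes and private outputs are included by announcing them and letting the other user ignore them. Deleting them from the record cannot increase the distance in Definition~\ref{def:adv}. Discarded registers can be kept unused.} By adding queries on the first block of \eqref{eq:oracle}, we assume that every path to a leaf contains exactly $t$.

For a node $f$, let $\alpha_f(U)$ be the unnormalized vector obtained by applying to Alice's initial state all her operators on the path to $f$, and define $\beta_f(V)$ likewise for Bob. The node $f$ is reached in the state $\alpha_f(U)\otimes\beta_f(V)$, with probability
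\begin{align}
A_f(U)B_f(V),\qquad A_f=\|\alpha_f\|^2,\quad B_f=\|\beta_f\|^2. \label{eq:product}
\end{align}
For $1\le r\le t$, let $\cF_r$ be the set of nodes at which the $r$th query is about to be made, and let $\cF_{t+1}$ be the set of leaves. For $f\in\cF_r$ the vectors $\alpha_f$ and $\beta_f$ are polynomials whose degrees add up to at most $r-1$. Each path to a leaf meets $\cF_r$ once, so
\begin{align}
\sum_{f\in\cF_r}A_f(U)B_f(V)\ =\ 1\qquad\text{for all }U,V. \label{eq:norm}
\end{align}

\emph{Requirements.} The users want to distinguish the distributions of the leaf in the actual run and in the product run,
\begin{align*}
P(f)=\E[A_f(U)B_f(U)],\qquad Q(f)=\E[A_f(U)]\,\E[B_f(V)].
\end{align*}

\begin{definition}\label{def:adv}
The advantage of a scheme is the total variation distance $\delta=\frac12\sum_{f\in\cF_{t+1}}|P(f)-Q(f)|$.
\end{definition}

If the two runs are equally likely, the best guess from the leaf is correct with probability $(1+\delta)/2$.

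\begin{theorem}[Identical and independent unitaries]\label{thm:main}
Every scheme with $t$ queries has advantage
\begin{align}
\delta\ \le\ 4\sqrt{t^3/N}. \label{eq:main}
\end{align}
For a single unitary of dimension $N$, the following advantages are achievable.
\begin{itemize}
\item[(i)] If $2\le t\le N^{1/3}/10$, a scheme with $t$ queries has $\delta\ge\frac1{60}\sqrt{t^3/N}$.
\item[(ii)] As $N\to\infty$, a scheme with at most $3N^{1/3}$ uncontrolled queries to the unitary and its inverse has $\delta\to1$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}: Converse}\label{sec:converse}

Section~\ref{sec:query} bounds the effect of one query. Section~\ref{sec:product} compares the two runs on one outcome, Section~\ref{sec:budget} bounds the gradients that appear in this comparison, and Section~\ref{sec:sum} adds up the queries.

The bound \eqref{eq:main} is trivial if $2t\ge N$, so let $2t<N$. We may then draw $U$ and $V$ from the Haar measure on
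\begin{align*}
G=\prod_j\mathrm{SU}(N_j).
\end{align*}
Indeed, $P$ and $Q$ involve only means of monomials of degree at most $2t$. A monomial with equally many entries of $U_j$ and $\overline{U_j}$ for every $j$ does not depend on the global phases, so its mean is unchanged. Any other such monomial has mean zero on both groups, because multiplying a suitable $U_j$ by $e^{2\pi\mathrm i/N_j}$ preserves both measures and multiplies the monomial by a phase other than $1$.

Let $\fg$ be the real space of families $X=(X^{(j)})_j$ of traceless anti-Hermitian matrices, with the inner product
\begin{align}
\langle X,Y\rangle=\sum_jN_j\Tr\big[(X^{(j)})^\dagger Y^{(j)}\big]. \label{eq:inner}
\end{align}
Conjugation by an element of $G$ preserves it. Fix an orthonormal basis $(X_a)_a$ in which each $X_a$ has one nonzero component. For a polynomial $\Psi$ on $G$ with scalar, vector or matrix values, let
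\begin{align*}
D_X\Psi(U)=\frac{d}{ds}\Psi(e^{sX}U)\Big|_{s=0}.
\end{align*}
For scalar or vector values, write $\|\nabla\Psi\|^2=\sum_a\|D_{X_a}\Psi\|^2$. This sum is the same for every orthonormal basis.

\subsection{A one-query inequality}\label{sec:query}

The factor $1/\sqrt N$ in \eqref{eq:main} comes from the following inequality. In it, the query acts on a vector $\beta$ that is not entangled with the other user.

\begin{lemma}[One query]\label{lem:query}
Let $(Y_a)_a$ be an orthonormal basis of $\fg$. For every $V\in G$, every vector $\beta$ of one user, and all vectors $\xi_a$ of the other user,
\begin{align}
\Big\|\sum_a\xi_a\otimes D_{Y_a}O(V)\,\beta\Big\|^2\ \le\ \frac1N\sum_a\|\xi_a\|^2\,\|\beta\|^2. \label{eq:query}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: scalars.} Let the $\xi_a$ be complex numbers, and let $Z=\sum_a\xi_aY_a$. Since the $Y_a$ are anti-Hermitian, the operator $\sum_a\xi_aD_{Y_a}O(V)$ is block diagonal, with blocks $0$ and
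\begin{align*}
Z^{(j)}V_j,\qquad -V_j^\dagger Z^{(j)},\qquad -(Z^{(j)})^{\mathsf T}\,\overline{V_j},\qquad V_j^{\mathsf T}(Z^{(j)})^{\mathsf T}.
\end{align*}
Its squared norm is therefore
\begin{align*}
\max_j\|Z^{(j)}\|^2\ \overset{(a)}{\le}\ \max_j\Tr\big[(Z^{(j)})^\dagger Z^{(j)}\big]\ \overset{(b)}{\le}\ \frac1N\sum_a|\xi_a|^2,
\end{align*}
where (a) is the Cauchy--Schwarz inequality applied to each row, and (b) uses $N_j\ge N$ and the orthonormality of the $Y_a$ under \eqref{eq:inner}.

\emph{Step 2: vectors.} Apply Step 1 to each coordinate of the vectors $\xi_a$ in an orthonormal basis, and sum over the coordinates.
\end{proof}

\subsection{The product run}\label{sec:product}

By the product form \eqref{eq:product}, $P(f)-Q(f)$ is the covariance of $A_f$ and $B_f$. The next lemma is the covariance formula of the heat semigroup on a manifold of positive curvature \cite{Hsu02,BGL14}, written for $G$. Appendix~\ref{app:group} gives an algebraic proof.

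\begin{lemma}[Covariance formula]\label{lem:cov}
There is a random pair $(W,R)\in G\times G$, independent of $U$, such that for all real-valued polynomials $A$ and $B$ of degree at most $2t$,
\begin{align}
\E[AB]-\E[A]\,\E[B]\ =\ 2\,\E\sum_aD_{X_a}A(U)\,D_{Y_a}B(V), \label{eq:cov}
\end{align}
where $V=WU$ and $Y_a=RX_aR^{-1}$.
\end{lemma}

For the rest of this section $V=WU$, and $(Y_a)_a$ is this orthonormal basis. For each node $f$, define
\begin{align*}
\chi_f=\sum_aD_{X_a}\alpha_f(U)\otimes D_{Y_a}\beta_f(V),\qquad
\tilde\chi_f=\sum_aD_{X_a}\alpha_f(U)\otimes\overline{D_{Y_a}\beta_f(V)},
\end{align*}
and let
\begin{align*}
c_r=\Big(\sum_{f\in\cF_r}\|\chi_f\|^2\Big)^{1/2},\qquad
\tilde c_r=\Big(\sum_{f\in\cF_r}\|\tilde\chi_f\|^2\Big)^{1/2}.
\end{align*}

\emph{One outcome.} Let $u_a=\langle\alpha_f,D_{X_a}\alpha_f\rangle$ at $U$ and $v_a=\langle\beta_f,D_{Y_a}\beta_f\rangle$ at $V$. Then $D_{X_a}A_f=2\re u_a$ and $D_{Y_a}B_f=2\re v_a$. Since $2\re u\re v=\re(uv)+\re(u\bar v)$,
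\begin{align*}
\sum_aD_{X_a}A_f(U)\,D_{Y_a}B_f(V)\ =\ 2\re\langle\alpha_f\otimes\beta_f,\chi_f\rangle+2\re\langle\alpha_f\otimes\overline{\beta_f},\tilde\chi_f\rangle.
\end{align*}
With \eqref{eq:cov} this gives
\begin{align}
|P(f)-Q(f)|\ \le\ 4\,\E\Big[\sqrt{A_f(U)B_f(V)}\,\big(\|\chi_f\|+\|\tilde\chi_f\|\big)\Big]. \label{eq:one}
\end{align}

\emph{All outcomes.} Sum \eqref{eq:one} over the leaves. The Cauchy--Schwarz inequality and \eqref{eq:norm} give
\begin{align}
\delta\ \le\ 2\,\E[c_{t+1}+\tilde c_{t+1}]. \label{eq:all}
\end{align}

\subsection{A gradient inequality for LOCC schemes}\label{sec:budget}

The growth of $c_r$ and $\tilde c_r$ will be governed by
\begin{align*}
S_r\ =\ \sum_{f\in\cF_r}\Big(\|\nabla\alpha_f(U)\|^2B_f(V)+A_f(U)\|\nabla\beta_f(V)\|^2\Big).
\end{align*}
We use the following standard bound on the eigenvalues of the Casimir operator, also proved in Appendix~\ref{app:group}.

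\begin{lemma}[Gradient and degree]\label{lem:degree}
A vector-valued polynomial $\Psi$ on $G$ of degree at most $m\le N/2$ satisfies $\E\|\nabla\Psi\|^2\le\frac32m\,\E\|\Psi\|^2$.
\end{lemma}

It cannot be applied to $\alpha_f$ alone, because the weight $B_f(V)$ is correlated with $U$. We apply it to the joint state and cancel the mixed terms.

\begin{lemma}[Gradient inequality]\label{lem:budget}
For every fixed $W\in G$ and $1\le r\le t$,
\begin{align*}
\E\,S_r\ \le\ \tfrac32(r-1).
\end{align*}
\end{lemma}

\begin{proof}
Let
\begin{align*}
\Psi(U)=\bigoplus_{f\in\cF_r}\alpha_f(U)\otimes\beta_f(WU),\qquad
\tilde\Psi(U)=\bigoplus_{f\in\cF_r}\alpha_f(U)\otimes\overline{\beta_f(WU)}.
\end{align*}
Both are polynomials of degree at most $r-1$, and both are unit vectors by \eqref{eq:norm}.

Write $\partial_a$ for the derivative at $s=0$ along $U\mapsto Ue^{sX_a}$. It commutes with multiplication by $W$ on the left. Since $Ue^{sX_a}=e^{sUX_aU^{-1}}U$ and $(UX_aU^{-1})_a$ is an orthonormal basis, $\|\nabla\cdot\|^2$ may be computed with the $\partial_a$. Let $p_{f,a}=\langle\alpha_f,\partial_a\alpha_f\rangle$ at $U$ and $q_{f,a}=\langle\beta_f,\partial_a\beta_f\rangle$ at $V$. Then
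\begin{align*}
\tfrac12\big(\|\nabla\Psi\|^2+\|\nabla\tilde\Psi\|^2\big)
&\overset{(a)}{=}\ S_r+\sum_{f,a}\big[\re(\bar p_{f,a}q_{f,a})+\re(\bar p_{f,a}\bar q_{f,a})\big]\\
&\overset{(b)}{=}\ S_r+\frac12\sum_a\sum_{f\in\cF_r}\partial_aA_f(U)\,\partial_aB_f(V)\ \overset{(c)}{=}\ S_r,
\end{align*}
where (a) is the product rule; (b) uses $\partial_aA_f=2\re p_{f,a}$ and $\partial_aB_f=2\re q_{f,a}$; and (c) follows by differentiating the identity \eqref{eq:norm} once in $U$ and once in $V$, as independent variables. Lemma~\ref{lem:degree} for $\Psi$ and $\tilde\Psi$ gives the claim.
\end{proof}

\subsection{Summing over the queries}\label{sec:sum}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
Fix $U$, $W$ and $R$. Before the first query no vector depends on the unitaries, so $c_1=0$.

\emph{Messages.} The operators $E_x$ of a message do not depend on the unitaries. So a message of Alice replaces $\chi_f$ by the vectors $(E_x\otimes I)\chi_f$, whose squared norms add up to $\|\chi_f\|^2$. The same holds for a message of Bob.

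\emph{Queries.} If Bob queries at $f\in\cF_r$, the product rule replaces $\chi_f$ by
\begin{align*}
(I\otimes O(V))\,\chi_f\ +\ \sum_aD_{X_a}\alpha_f(U)\otimes D_{Y_a}O(V)\,\beta_f(V).
\end{align*}
The first term has norm $\|\chi_f\|$. By Lemma~\ref{lem:query}, the second has squared norm at most $\|\nabla\alpha_f(U)\|^2B_f(V)/N$. If Alice queries, the corresponding bound is $A_f(U)\|\nabla\beta_f(V)\|^2/N$. Only messages occur between the $r$th query and $\cF_{r+1}$, so the triangle inequality in the direct sum over $\cF_r$ gives
\begin{align}
c_{r+1}\ \le\ c_r+\sqrt{S_r/N}. \label{eq:step}
\end{align}

The same argument applies to $\tilde c_r$. The conjugates of Bob's operators are again measurement operators or unitaries, and conjugating the vector inside the norm in \eqref{eq:query} shows that \eqref{eq:query} also holds for $\overline{D_{Y_a}O(V)}$. Therefore
\begin{align*}
\delta\ \overset{(a)}{\le}\ 4\sum_{r=1}^t\E\sqrt{S_r/N}\ \overset{(b)}{\le}\ 4\sqrt{\frac{3}{2N}}\,\sum_{r=1}^t\sqrt{r-1}\ \overset{(c)}{\le}\ 4\sqrt{t^3/N},
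\end{align*}
where (a) combines \eqref{eq:all} and \eqref{eq:step}; (b) uses the concavity of the square root and Lemma~\ref{lem:budget}, since $(W,R)$ is independent of $U$; and (c) uses $\sum_{r=1}^t\sqrt{r-1}\le\frac23t^{3/2}$.
\end{proof}

\begin{remark}[Other oracles and more users]\label{rem:more}
The local operations are arbitrary, so \eqref{eq:main} also holds when the users have any number of queries to a further oracle that is independent of the unitaries, for each value of that oracle. For $K$ users, give one user at a time an independent family and regard the remaining users as one. After $K-1$ such steps all families are independent, so the advantage is at most $4(K-1)\sqrt{t^3/N}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}: Achievability}\label{sec:achieve}

In both schemes Alice uses $m$ queries to find a vector $w$ whose overlap with $\psi=U\ket1$ is of order $\sqrt{m/N}$, and sends its description. Bob magnifies the overlap of $w$ with $V\ket1$ by amplitude amplification \cite{BHMT02}: if a circuit succeeds with probability $\sin^2\theta$ and $\ell$ is odd, then $\ell$ uses of the circuit or its inverse succeed with probability $\sin^2(\ell\theta)$.

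\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $m=\lceil t/2\rceil$, and let $\ell$ be the largest odd integer not exceeding $\lfloor t/2\rfloor$. Then $m+\ell\le t$ and $\ell\ge t/5$.

\emph{Alice.} With one controlled query she prepares $\frac1{\sqrt2}(\ket0\otimes\varphi+\ket1\otimes\psi)$, where every entry of $\varphi$ is $N^{-1/2}$. She measures the qubit in the Hadamard basis and the other register in the computational basis. The outcome $(s,x)$, with $s=\pm1$, has probability $\frac14|N^{-1/2}+s\psi_x|^2$. She does this $m$ times and announces all outcomes $(s_i,x_i)$. Let
\begin{align*}
w=\frac1{\sqrt m}\sum_{i=1}^ms_i\ket{x_i},\qquad z'=\re\langle w,\psi\rangle .
\end{align*}
Given $\psi$, the terms $s_i\re\psi_{x_i}$ are independent with mean $\|\re\psi\|^2/\sqrt N$, and $x_i=x$ has probability $\frac12(1/N+|\psi_x|^2)$. Since $\E\|\re\psi\|^2=\frac12$ and $\E\sum_x|\psi_x|^4=2/(N+1)$,
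\begin{align}
\E\,z'=\frac12\sqrt{\frac mN},\qquad \E\,z'^2\le\frac{2m}N,\qquad \Pr\{x_1,\dots,x_m\text{ not distinct}\}\le\frac{m^2}N. \label{eq:moments}
\end{align}

\emph{Bob.} If the $x_i$ are distinct, $w$ is a unit vector; let $z=\re\langle w,V\ket1\rangle$. The first qubit of $\frac1{\sqrt2}(\ket0\otimes w+\ket1\otimes V\ket1)$ has outcome $+$ with probability $(1+z)/2=\sin^2(\pi/4+\vartheta/2)$, where $\vartheta=\arcsin z$. After amplification with $\ell$ queries, and negating the result if $\ell\equiv3\pmod4$, Bob accepts with probability
\begin{align*}
\tfrac12+\tfrac12\sin(\ell\vartheta).
\end{align*}
If the $x_i$ are not distinct, he tosses a fair coin, and we set $z=0$. He announces the result.

\emph{Advantage.} In the product run Bob accepts with probability $\frac12$, by the symmetry $V\mapsto-V$. In the actual run $z=z'$ whenever the $x_i$ are distinct. Differentiating in $\vartheta$ shows that $|\sin(\ell\vartheta)-\ell\sin\vartheta|\le\ell^2\vartheta^2/2\le2\ell^2z^2$. Hence
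\begin{align*}
\E\sin(\ell\vartheta)\ \ge\ \ell\,\E\,z-2\ell^2\,\E\,z^2\ \overset{(a)}{\ge}\ \ell\sqrt{\frac mN}\Big(\frac12-\sqrt{\frac{2m^2}N}-4\ell\sqrt{\frac mN}\Big)\ \overset{(b)}{\ge}\ \frac\ell4\sqrt{\frac mN},
\end{align*}
where (a) uses \eqref{eq:moments}, with the Cauchy--Schwarz inequality for $\E|z-z'|$, and (b) uses $t^3/N\le10^{-3}$. So $\delta\ge\frac\ell8\sqrt{m/N}\ge\frac1{60}\sqrt{t^3/N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $m=\lceil N^{1/3}\rceil$ and $d_k=\binom{N+k-1}{k}$. For a uniform unit vector $w$, the mean of $(ww^\dagger)^{\otimes k}$ is the projector onto the symmetric subspace divided by $d_k$ \cite{Harrow13}. By Carath\'eodory's theorem, some finitely supported distribution $p$ on unit vectors has the same means for all $k\le m+2$. So the operators $d_m\,p(w)(ww^\dagger)^{\otimes m}$ form a measurement on the symmetric subspace. Alice applies it to $\psi^{\otimes m}$ and announces $w$. The overlap $y=|\langle w,\psi\rangle|^2$ satisfies
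\begin{align*}
\mu:=\E\,y=\frac{d_m}{d_{m+1}}=\frac{m+1}{N+m},\qquad \E\,y^2=\frac{d_m}{d_{m+2}}\le\mu^2\Big(1+\frac1{m+1}\Big),
\end{align*}
so $y/\mu\to1$ in probability.

Bob amplifies the component of $V\ket1$ along $w$, with $\ell=2\lfloor\pi/(4\sqrt\mu)\rfloor+1$ queries. In the actual run he succeeds with probability $\E\sin^2(\ell\arcsin\sqrt y)\to1$. In the product run he succeeds with probability at most $\ell^2\,\E|\langle w,V\ket1\rangle|^2=\ell^2/N\to0$. The number of queries is $m+\ell=(1+\pi/2+o(1))N^{1/3}$.
\end{proof}

\section{Key Agreement and Bit Commitment}\label{sec:crypto}

As in \cite{Kretschmer21,AGL25}, the oracle is now a keyed family $\cU=(U_{n,k})$ of independent Haar random unitaries, where $n\ge1$, $k\in\{0,1\}^n$, and $U_{n,k}$ acts on $n$ qubits. Users and attackers make queries of the form \eqref{eq:oracle} to finitely many members, and their computation between queries is unrestricted. Probabilities are over $\cU$ as well, unless stated otherwise. The passage from indistinguishability to attacks follows the outline of \cite{AGL24,AGL25}.

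Fix a scheme with $t$ queries and $0<\eta<1$, and let $N=\lceil16t^3/\eta^2\rceil$. Call a member \emph{small} if its dimension is less than $N$, and \emph{large} otherwise. The small members have fewer than $2N^3$ entries in all. An attacker can estimate each entry by repeated Hadamard tests and round each estimated matrix to the nearest unitary. With $\mathrm{poly}(t,1/\eta)$ queries it thus obtains unitaries $\hat U$ whose largest error in operator norm has mean at most $\eta/t$.

The \emph{private run} is the run in which both users replace the small members by $\hat U$, and each draws its own independent large members. Replacing the small members changes the final state by at most $t$ times the largest error. Replacing the large members then costs at most $4\sqrt{t^3/N}\le\eta$, by Theorem~\ref{thm:main}. So, for the joint distribution of $\hat U$, the messages and the outputs,
\begin{align}
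\text{the actual run and the private run are at distance at most }2\eta. \label{eq:private}
\end{align}
In the private run, given $\hat U$ and the public messages, the private data and quantum states of the two users are independent. This follows from \eqref{eq:product}, since the operators of one user do not depend on the private data of the other.

\begin{corollary}[Key agreement]\label{cor:key}
Let a scheme with $t$ queries to $\cU$ output keys $K_A$ and $K_B$. An eavesdropper who sees the public messages and makes $\mathrm{poly}(t,1/\eta)$ queries can output $K_E$ with
\begin{align*}
\Pr\{K_E=K_A\}\ \ge\ \Pr\{K_B=K_A\}-4\eta .
\end{align*}
\end{corollary}

\begin{proof}
The eavesdropper computes $\hat U$. It draws $K_E$ from the distribution that $K_B$ has in the private run given $\hat U$ and the public messages. In the private run, $(K_A,K_E)$ and $(K_A,K_B)$ then have the same distribution. Apply \eqref{eq:private} to each of the two probabilities.
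\end{proof}

In a \emph{bit commitment} scheme Alice has an input bit $b$, and the users run a commit phase followed by an opening phase. The scheme has error $\varepsilon$ if, for each $b$, Bob ends by accepting $b$ with probability at least $1-\varepsilon$. The \emph{hiding advantage} $h$ of an attacker is its advantage in distinguishing $b=0$ from $b=1$ after the commit phase. Its \emph{binding advantage} is $p_0+p_1-1$ if, acting as Alice and learning $b$ only after the commit phase, it makes Bob accept $b$ with probability $p_b$.

\begin{corollary}[Bit commitment]\label{cor:commit}
For a bit commitment scheme with $t$ queries to $\cU$ and error $\varepsilon$, there are two attackers with $\mathrm{poly}(t,1/\eta)$ queries such that
\begin{align*}
h+(p_0+p_1-1)\ \ge\ 1-2\varepsilon-10\eta .
\end{align*}
The attacker on hiding uses only the public messages and its own queries.
\end{corollary}

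\begin{proof}
Let $\gamma(\hat U)$ be the total variation distance between the public messages of the commit phase for $b=0$ and for $b=1$, in the private run given $\hat U$. The first attacker applies the optimal test between these distributions, so $h\ge\E\gamma-4\eta$ by \eqref{eq:private}.

The second attacker commits to $0$, using $\hat U$ and large members that it draws itself. To open $0$, it continues. To open $1$, it discards everything except $\hat U$ and the public messages. It then prepares Alice's large members, private data and quantum state according to their conditional distribution in the private run with $b=1$, and continues from there. It gives up if the messages are impossible in that run.

At a cost of $\eta$ we may let Bob use $\hat U$ too, so that the commit phase is that of the private run with $b=0$. Given $\hat U$ and the public messages, Bob's side has the same distribution for both values of $b$. In the private run he accepts $b$ with probability at least $1-\varepsilon-2\eta$. Hence $p_0\ge1-\varepsilon-3\eta$ and $p_1\ge1-\varepsilon-3\eta-\E\gamma$, and the claim follows by adding the three bounds.
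\end{proof}

A \emph{fully black-box construction} from strong pseudorandom unitaries has two parts. The first is a sequence of schemes with polynomially many queries, whose error tends to $0$ for every keyed family given as the oracle. The second, one for each security requirement, is a reduction with polynomially many queries, of polynomial length, to the family, to a challenge unitary and to an attacker. Whenever the attacker has a constant advantage for infinitely many values of the security parameter, the reduction must distinguish a random member of the family from a Haar random unitary with non-negligible advantage. It may run the attacker coherently and in reverse.

\begin{corollary}[Black-box separation]\label{cor:blackbox}
There is no fully black-box construction of key agreement or of bit commitment with classical communication from strong pseudorandom unitaries.
\end{corollary}

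\begin{proof}
\emph{Step 1: the family is pseudorandom.} This is the argument of \cite{Kretschmer21}. Let $k$ be uniform and let $V$ be Haar random and independent of $\cU$. The pair $(\cU,U_{n,k})$ has the distribution of $(\cU',V)$, where $\cU'$ is $\cU$ with $U_{n,k}$ replaced by $V$. By the hybrid argument of \cite{BBBV97}, replacing a uniformly chosen one of $2^n$ blocks changes the final state of an algorithm with $q$ queries by at most $2q2^{-n/2}$ on average. So this bounds the advantage of any such distinguisher, averaged over $\cU$.

For fixed $\cU$, the advantage is $g_n=\pi-\pi'$, where $\pi$ and $\pi'$ are the acceptance probabilities with challenges $U_{n,k}$ and $V$. Each is the acceptance probability of an algorithm with $q$ queries to $\cU$. Running that algorithm beside the distinguisher, and accepting if both accept, shows that $\E[\pi g_n]$ and $\E[\pi'g_n]$ are average advantages of distinguishers with $2q$ queries. Hence $\E\,g_n^2\le8q2^{-n/2}$. For polynomial $q$, the Borel--Cantelli lemma shows that almost surely $|g_n|\le2^{-n/8}$ for all large $n$.

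\emph{Step 2: the reduction.} Take $\eta=1/100$ in Corollary~\ref{cor:key} or~\ref{cor:commit}. Then one of the attackers has a constant advantage, averaged over $\cU$, for infinitely many values of the security parameter. Advantages are bounded, so with positive probability over $\cU$ it has a constant advantage infinitely often. The reduction together with this attacker is a fixed distinguisher with polynomially many queries, which contradicts Step 1.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Two users restricted to LOCC need $\Theta(N^{1/3})$ queries to a Haar random unitary and its inverse to tell that they share it, however they interleave queries and messages. Strong pseudorandom unitaries therefore give neither key agreement nor bit commitment with classical communication by a fully black-box construction.

The proof needs every shared unitary to be of large dimension, or else to be one of few that can be learned. It does not settle key agreement from a random function, where one query can read a value exactly and Lemma~\ref{lem:query} has no analogue with a small constant.

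\appendix

\section{Proofs of Lemmas~\ref{lem:cov} and~\ref{lem:degree}}\label{app:group}

Write $D_a=D_{X_a}$ and $\Delta=\sum_aD_a^2$. The polynomial functions on $G$ of degree at most $m$ form a finite-dimensional space that is invariant under translations. The Haar measure is invariant, so
\begin{align}
\E[\bar A\,\Delta B]\ =\ -\sum_a\E\big[\overline{D_aA}\,D_aB\big]. \label{eq:parts}
\end{align}
Thus $-\Delta$ is positive semidefinite on this space. Its kernel consists of the constants, because $G$ is connected.

Let $\mathsf S$ be the swap of two copies of $\mathbb C^{N_j}$, and let $\Phi$ be the projector onto their standard maximally entangled state. The completeness relation for traceless matrices and its partial transpose give, for the sum over the basis elements in component $j$,
\begin{align}
-\sum_aX_a\otimes X_a=\frac{\mathsf S}{N_j}-\frac{I}{N_j^2},\qquad
-\sum_aX_a\otimes\overline{X_a}=\frac{I}{N_j^2}-\Phi. \label{eq:complete}
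\end{align}
The first identity implies $-\sum_aX_a^2=(1-N_j^{-2})I$, and $\sum_aX_aYX_a=N_j^{-2}Y$ for traceless $Y$. Hence
\begin{align}
\sum_a[X_a,[X_a,Y]]\ =\ -2Y\qquad\text{for all }Y\in\fg. \label{eq:adjoint}
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
\emph{Averages of translations.} Consider the finite-dimensional space of linear maps $Y\mapsto\omega_Y$ from $\fg$ to the real-valued polynomials of degree at most $2t$. For $W,R\in G$, define an operator on it by
\begin{align*}
(T_{W,R}\,\omega)_Y(U)=\omega_{RYR^{-1}}(WU).
\end{align*}
These operators form a compact group, so their convex hull $\mathcal C$ is compact and closed under products. The one-parameter group with $W=e^{sX_a}$ and $R=e^{sX_a/2}$ has the generator
\begin{align*}
(M_a\omega)_Y=D_a\omega_Y+\tfrac12\,\omega_{[X_a,Y]}.
\end{align*}
For $s\ge0$ and a standard Gaussian $\zeta$, we have $e^{sM_a^2}=\E\,e^{\sqrt{2s}\,\zeta M_a}\in\mathcal C$. By the Lie product formula, $e^{sM}\in\mathcal C$ for $M=\sum_aM_a^2$. Therefore
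\begin{align}
\int_0^\infty e^{-s/2}e^{sM}\,ds\ =\ 2\,\E\,T_{W,R} \label{eq:average}
\end{align}
for some random pair $(W,R)$, which does not depend on $A$ or $B$.

\emph{Action on gradients.} Let $(dB)_Y=D_YB$. Fix $Y$ and write $[X_a,Y]=\sum_b\lambda_{ab}X_b$. The cyclicity of the trace gives $\lambda_{ab}=-\lambda_{ba}$, and the definition of $D_X$ gives $[D_X,D_Y]=-D_{[X,Y]}$. It follows that
\begin{align*}
[\Delta,D_Y]&=-\sum_{a,b}\lambda_{ab}(D_aD_b+D_bD_a)=0,\\
\sum_aD_aD_{[X_a,Y]}&=\frac12\sum_{a,b}\lambda_{ab}[D_a,D_b]=-\frac12\sum_aD_{[X_a,[X_a,Y]]}\overset{\eqref{eq:adjoint}}{=}D_Y .
\end{align*}
With these two identities and \eqref{eq:adjoint},
\begin{align*}
(M\,dB)_Y=\Delta D_YB+\sum_aD_aD_{[X_a,Y]}B+\frac14\sum_aD_{[X_a,[X_a,Y]]}B=D_Y\big(\Delta+\tfrac12\big)B.
\end{align*}
Hence $d(e^{s\Delta}B)=e^{-s/2}e^{sM}dB$.

\emph{Covariance.} Since $e^{s\Delta}B\to\E[B]$ as $s\to\infty$,
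\begin{align*}
\E[AB]-\E[A]\,\E[B]\ &=\ -\int_0^\infty\E\big[A\,\Delta e^{s\Delta}B\big]\,ds\\
&\overset{\eqref{eq:parts}}{=}\ \int_0^\infty e^{-s/2}\,\E\sum_aD_aA\cdot(e^{sM}dB)_{X_a}\,ds,
\end{align*}
and \eqref{eq:average} turns this into \eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
The polynomials of degree at most $m$ are spanned by the entries of tensor products $\rho(U)$ of $l\le m$ factors, each equal to some $U_j$ or $\overline{U_j}$. We have $-\Delta\rho=\Omega\rho$ with the Hermitian matrix
\begin{align*}
\Omega=-\sum_a\Big(\sum_{i=1}^lX_{a,i}\Big)^2,
\end{align*}
where $X_{a,i}$ acts on factor $i$ as $X_a^{(j)}$ or its conjugate. Expand the square and sum over $a$. By \eqref{eq:complete}, each of the $l$ terms with equal factors is at most $I$. Each of the $l(l-1)$ other terms is at most $I/N$; it is zero if the two factors have different $j$. So
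\begin{align*}
\Omega\ \le\ \Big(l+\frac{l(l-1)}N\Big)I\ \le\ \frac32m\,I .
\end{align*}
In an eigenbasis of $\Omega$, the entries of $\rho$ are eigenfunctions of $-\Delta$. Hence all eigenvalues of $-\Delta$ on the polynomials of degree at most $m$ are at most $\frac32m$. Apply \eqref{eq:parts} to each coordinate of $\Psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL25}
P.~Ananth, A.~Gulati, and Y.-T. Lin, ``On the limitations of pseudorandom unitaries,'' in \emph{Proc. TCC}, 2025, arXiv:2509.24484.

\bibitem{ALL22}
A.~Anshu, Z.~Landau, and Y.~Liu, ``Distributed quantum inner product estimation,'' in \emph{Proc. STOC}, 2022.

\bibitem{Harrow24}
A.~W. Harrow, ``Approximate orthogonality of permutation operators, with application to quantum information,'' \emph{Letters in Mathematical Physics}, vol.~114, 2024.

\bibitem{AGL24}
P.~Ananth, A.~Gulati, and Y.-T. Lin, ``Cryptography in the common Haar state model: Feasibility results and separations,'' in \emph{Proc. TCC}, 2024.

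\bibitem{GZ25}
E.~Goldin and M.~Zhandry, ``Translating between the common Haar random state model and the unitary model,'' in \emph{Proc. CRYPTO}, 2025.

\bibitem{Sun26}
H.~Sun, ``The capacity of conference key agreement over GHZ networks,'' arXiv preprint, November 2026.

\bibitem{JLS18}
Z.~Ji, Y.-K. Liu, and F.~Song, ``Pseudorandom quantum states,'' in \emph{Proc. CRYPTO}, 2018.

\bibitem{MH25}
F.~Ma and H.-Y. Huang, ``How to construct random unitaries,'' in \emph{Proc. STOC}, 2025.

\bibitem{IR89}
R.~Impagliazzo and S.~Rudich, ``Limits on the provable consequences of one-way permutations,'' in \emph{Proc. STOC}, 1989.

\bibitem{LLLL26}
L.~Li, Q.~Li, X.~Li, and Q.~Liu, ``Impossibility of perfectly complete many-round key agreement in the QROM,'' arXiv:2608.03824, 2026.

\bibitem{KNVY26}
F.~Kitagawa, R.~Nishimaki, A.~Villanyi, and T.~Yamakawa, ``Towards the impossibility of imperfectly complete key agreement in the QROM,'' arXiv:2608.17610, 2026.

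\bibitem{CKT26}
A.~Cakan, D.~Khurana, and K.~Tomer, ``Impossibility of PKE from quantum random oracles via a strong Aaronson--Ambainis simulation theorem,'' arXiv:2612.06198, 2026.

\bibitem{PKE26}
``Classical eavesdroppers break public-key encryption from quantum random oracles,'' arXiv:2612.11454, 2026.

\bibitem{Hsu02}
E.~P. Hsu, \emph{Stochastic Analysis on Manifolds}. American Mathematical Society, 2002.

\bibitem{BGL14}
D.~Bakry, I.~Gentil, and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BHMT02}
G.~Brassard, P.~H{\o}yer, M.~Mosca, and A.~Tapp, ``Quantum amplitude amplification and estimation,'' \emph{Contemporary Mathematics}, vol.~305, pp.~53--74, 2002.

\bibitem{Harrow13}
A.~W. Harrow, ``The church of the symmetric subspace,'' arXiv:1308.6595, 2013.

\bibitem{Kretschmer21}
W.~Kretschmer, ``Quantum pseudorandomness and classical complexity,'' in \emph{Proc. TQC}, 2021.

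\bibitem{BBBV97}
C.~H. Bennett, E.~Bernstein, G.~Brassard, and U.~Vazirani, ``Strengths and weaknesses of quantum computing,'' \emph{SIAM Journal on Computing}, vol.~26, no.~5, pp.~1510--1523, 1997.

\end{thebibliography}

\end{document}
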